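\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\paradot}[1]{\medskip\noindent{\bf\boldmath #1.}}
\newcommand{\qed}{\hspace*{\fill}\rule{1.2ex}{1.2ex}\par}
\newcommand{\A}{{\cal A}}
\newcommand{\X}{{\cal X}}
\newcommand{\CL}{\mathrm{CL}}
\newcommand{\G}{\Gamma}

\begin{document}

\title{\bf A Short Proof of the Redundancy Bound\\ for the Sparse Adaptive Dirichlet Estimator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hutter's sparse adaptive Dirichlet estimator predicts sequences over large
alphabets. It reserves an escape mass for unseen symbols and retunes this mass
after every observation. Its main guarantee bounds the redundancy on each
individual sequence in terms of the length $n$, the number $m$ of distinct
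symbols, and their counts. The known proof first determines the worst order of
the symbols. We give a proof that works directly in the given order: the cost of
each step is bounded by a simple ratio, and the ratios are multiplied. The only
tools are $\ln y\le y-1$, Bernoulli's inequality, and Stirling's formula. The
resulting bound
(i) implies the original one for all $n$ and $m$, constants included, and
(ii) lowers the coefficient of $m\ln\ln\frac{2n}{m}$ from $\frac32$ to $1$, which
is the best possible for this estimator.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:Intro}

Compressors and language models often have to predict a sequence that uses only a
small, unknown part of a large alphabet. A good estimator for this task should
pay for the symbols that occur and not for the others.

\paradot{Online estimation over large alphabets}
The Krichevsky--Trofimov estimator \cite{KT81} pays about $\frac12\ln n$ for each
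symbol of the base alphabet. Mixing over sub-alphabets \cite{TSW93} avoids this,
but each prediction then takes time linear in the alphabet size. A faster remedy
is to set aside an escape probability for unseen symbols, as in PPM \cite{CW84}
and in sparse sequential Dirichlet coding \cite{VH12}. Hutter \cite{Hut13}
proposed the escape mass $\beta^*_t=m_t/\ln\frac{t+1}{m_t}$, where $m_t$ counts
the distinct symbols among the first $t$. His estimator has since served as a
building block for prediction with bounded memory \cite{Bel15}.

\paradot{The redundancy bound}
The main theorem of \cite{Hut13}, Theorem~5 in the arXiv version, bounds the
redundancy of this online estimator. The difficulty is that $\beta^*_t$ is not
monotone in $t$ and that the probability of a sequence depends on its order.
Hutter uses an exchange argument to show that it is worst to see all distinct
symbols first, and then estimates the redundancy for that order. We know of no
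other proof.

\paradot{Main contribution}
We prove the theorem without identifying a worst order. Four one-step
inequalities, valid for every sequence, replace both the exchange argument and
the estimates of sums that follow it. No result of \cite{Hut13} is assumed. Its
other theorems concern constant escape mass and are not treated here.

\paradot{Contents}
Section~\ref{sec:Prelim} fixes notation. Section~\ref{sec:Model} defines the
estimator and computes its redundancy exactly. Section~\ref{sec:Red} states the
bound, Section~\ref{sec:Compare} relates the proof to earlier ones, and
Section~\ref{sec:Disc} concludes. Appendix~\ref{app:Ineq} lists the standard
inequalities used, and Appendix~\ref{app:Proof} contains the proof.

\section{Preliminaries}\label{sec:Prelim}

We mostly keep the notation of \cite{Hut13}.

\paradot{Sequence and counts ($\X$, $x_{1:n}$, $\A_t$, $m_t$, $n^t_i$)}
Fix any sequence $x_{1:n}\in\X^n$, $n\ge1$, over a finite or countable alphabet
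$\X$. Let $\A_t=\{x_1,\dots,x_t\}$ and $m_t=|\A_t|$, and let $n^t_i$ count the
occurrences of $i$ in $x_{1:t}$. At $t=n$ we write $\A$, $m$, and $n_i$.

\paradot{Old and new steps}
Step $t\ge1$ is the prediction of $x_{t+1}$. It is \emph{old} if
$x_{t+1}\in\A_t$, and \emph{new} otherwise. Then
\begin{equation}\label{eq:count}
\begin{aligned}
 &\text{along the new steps, $m_t$ takes the values $1,2,\dots,m-1$;}\\
 &\text{along the old steps, $t+1-m_t$ takes the values $1,2,3,\dots$.}
\end{aligned}
\end{equation}
The second statement holds because at an old step $t+1-m_t=t+1-m_{t+1}$ is the
number of repetitions in $x_{1:t+1}$.

\paradot{Redundancy ($R$)}
The largest probability that an i.i.d.\ source gives to $x_{1:n}$ is
$\prod_{j\in\A}(n_j/n)^{n_j}$. The redundancy of an estimator $S$ is
\[
  R~:=~\ln\frac{\prod_{j\in\A}(n_j/n)^{n_j}}{S(x_{1:n})}.
\]

\section{The Main Model}\label{sec:Model}

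\paradot{The estimator}
Let $w^t_i>0$ be weights with $\sum_{i\notin\A_t}w^t_i\le1$. Hutter's estimator
is given by $S(x_1=i)=w^0_i$ and, for $t\ge1$,
\begin{equation}\label{eq:S}
  S(x_{t+1}=i\mid x_{1:t})=\frac{1}{t+\beta^*_t}\cdot
  \begin{cases} n^t_i & \text{if } i\in\A_t,\\
                \beta^*_t w^t_i & \text{if } i\notin\A_t,\end{cases}
  \qquad
  \beta^*_t=\frac{m_t}{L_t},\quad L_t=\ln\frac{t+1}{m_t}>0.
\end{equation}
The code length spent on naming the symbols is
$\CL_w(\A):=\sum\ln(1/w^t_{x_{t+1}})$, where the sum runs over $t=0$ and all new
steps.

\paradot{Step costs}
Define
\begin{equation}\label{eq:c}
  c_t~:=~\begin{cases}
     1+\dfrac{m_t}{tL_t} & \text{if step $t$ is old},\\[2ex]
     L_t+\dfrac{m_t}{t}  & \text{if step $t$ is new},
  \end{cases}
  \qquad\quad C~:=~\prod_{t=1}^{n-1}c_t .
\end{equation}
By \eqref{eq:S}, an old step has probability $n^t_{x_{t+1}}/(tc_t)$ and a new
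step has probability $m_tw^t_{x_{t+1}}/(tc_t)$. The repetitions of a symbol $j$
contribute the numerators $1,\dots,n_j-1$. By \eqref{eq:count}, the factors $m_t$
of the new steps multiply to $(m-1)!$. Hence
\[
  S(x_{1:n})~=~e^{-\CL_w(\A)}\,\frac{\G(m)\prod_{j\in\A}\G(n_j)}{\G(n)\,C},
\]
which proves the following identity.

\begin{proposition}[Exact redundancy]\label{prop:exact}
For every sequence,
\[
  R~=~\CL_w(\A)+\ln\frac{C}{\G(m)}+\ln\frac{\G(n)}{n^n}
      +\sum_{j\in\A}\ln\frac{n_j^{n_j}}{\G(n_j)} .
\]
\end{proposition}

\section{\boldmath Redundancy for Variable $\beta^*_t$}\label{sec:Red}

It remains to bound $C$ and apply Stirling's formula. Doing so in
Appendix~\ref{app:Proof} gives the main result.

\begin{theorem}[Redundancy of the online estimator]\label{thm:main}
For every sequence $x_{1:n}$ and every choice of weights, the estimator
\eqref{eq:S} satisfies
\begin{align}
  R~&\le~B+m\ln\log_2\tfrac{2n}{m}+1.72\,m+0.8 \label{eq:new}\\
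    &\le~B+\tfrac32\,m\ln\ln\tfrac{2n}{m}+2.33\,m+0.86, \label{eq:old}
\end{align}
where
\[
  B~:=~\CL_w(\A)-(m-1)\ln m+\sum_{j\in\A}\tfrac12\ln n_j-\tfrac12\ln n .
\]
\end{theorem}

\paradot{Discussion of the bound}
The bound \eqref{eq:old} is exactly Theorem~5 of \cite{Hut13}. The proof uses
nothing about the weights except positivity, so it also applies to densities on a
continuous $\X$.

The coefficient $1$ of the iterated logarithm in \eqref{eq:new} cannot be
lowered. Fix $m$, let $x_1,\dots,x_m$ be distinct, and let $n\to\infty$. All
steps $t\ge m$ are old, so
$\ln c_t=\frac{m}{t\ln t}+O\big(\frac1{t\ln^2t}\big)$ and
$\ln C=m\ln\ln n+O(1)$. Proposition~\ref{prop:exact} and the two-sided Stirling
bound \eqref{eq:stirling} give $R=B+m\ln\ln n+O(1)$, where the error is bounded
in terms of $m$ alone.

\paradot{Proof idea}
Up to time $2m$, the cost $c_t$ is at most $t+2$ divided by the number of steps
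of the same kind so far, the current one included. The product of these bounds is
a ratio of factorials, however the two kinds are interleaved. After time $2m$, we
charge the costs to the growth of $(\log_2\frac tm)^{m_{t+1}}$. The increase of
the base pays for an old step. At a new step the exponent increases as well, and
this pays for everything except a factor $(m+1)/m_t$. These leftover factors are
absorbed by the factorials.

\section{Comparison to Other Proofs}\label{sec:Compare}

\paradot{The exchange argument}
The proof in \cite[Appendix~E]{Hut13} shows that moving a new symbol ahead of an
old one increases the redundancy. This is reduced to the claim that
\[
  x~\mapsto~\ln[\bar\nu(1+x)]-\Big(\frac1{\bar\nu}+x\Big)
  \frac{\ln\bar\nu}{\ln\frac{1+x}{1/\bar\nu+x}}
\]
decreases for every $\bar\nu>1$, for which the differentiation is left to the
reader. The redundancy of the extreme order is then estimated separately on the
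ranges $t<m$, $m\le t<2m$, and $t\ge2m$.

We keep from that proof the product form of $S$, the cut at $t=2m$, the use of a
factorial estimate before the cut, and the treatment of the counts by Stirling's
formula. Our telescoping product is a discrete form of its integral
$\int dx/(x\ln x)$. The new ingredient is the set of bounds
\eqref{eq:earlyold}--\eqref{eq:latenew}, whose product can be evaluated for all
orders at once. The smaller coefficient is a by-product: the $\frac32$ in
\eqref{eq:old} stems from the estimate $(t+1)/t\le\frac32$, which we do not need.

\paradot{Telescoping arguments}
Veness and Hutter \cite{VH12} use a telescoping product for the escape
probability $1/(t+1)$, which does not depend on the data. Charging losses to the
growth of a running quantity is also familiar from the analysis of adaptive
learning rates, e.g.\ \cite{AG00}. Our bounds for $t\le2m$ are, up to a shift of
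one in the numerator, the reciprocals of Laplace's rule of succession for the
binary sequence of old and new steps.

\section{Conclusion}\label{sec:Disc}

The redundancy of the sparse adaptive Dirichlet estimator can be bounded one step
at a time, although the estimator is not exchangeable and its escape mass is not
monotone. This gives an elementary proof of Hutter's bound, with the optimal
coefficient for the iterated logarithm.

\appendix
\section{Bounds on the Logarithm and the Gamma Function}\label{app:Ineq}

We use Bernoulli's inequality $1+ky\le(1+y)^k$ for $y\ge0$ and integers $k\ge1$,
and
\begin{equation}\label{eq:log}
  1-1/y~\le~\ln y~\le~y-1\qquad(y>0).
\end{equation}
Let $\sigma:=\ln\sqrt{2\pi}=0.9189\ldots$. For integers $y\ge1$,
\begin{equation}\label{eq:stirling}
  \sigma~\le~\ln\G(y)-(y-\tfrac12)\ln y+y~\le~1 .
\end{equation}
Indeed, Stirling's formula in the form of \cite{Rob55} places the middle
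expression between $\sigma$ and $\sigma+\frac1{12y}$. The latter is below $1$ for
$y\ge2$, and at $y=1$ the middle expression equals $1$.

\section{Proof of Theorem~\ref{thm:main}}\label{app:Proof}

\begin{lemma}[Product of the step costs]\label{lem:C}
For every sequence,
\[
  C~\le~(4m+2)\,\frac{\G(2m)}{\G(m)^2}\,\Big(\log_2\frac{2n}{m}\Big)^m .
\]
\end{lemma}

\noindent{\bf Proof.}
Append $n+1$ copies of $x_1$ to the sequence. This leaves $m$ unchanged and only
adds old steps, whose costs exceed $1$. So it suffices to bound
$c_1\cdots c_{2n}$. At step $t$, write $k=m_t$ and $L=\ln\frac{t+1}{k}$, and note
that $k\le t$ and $k\le m$.

\paradot{Early steps ($t\le 2m$)}
By \eqref{eq:log}, $\frac{t+1-k}{t+1}\le L\le\frac{t+1}{k}-1$. Together with
$k/t\le1$, this gives
\begin{align}
  \text{old:}\quad c_t~&\le~1+\frac{k(t+1)/t}{t+1-k}~\le~\frac{t+2}{t+1-k},
     \label{eq:earlyold}\\
  \text{new:}\quad c_t~&\le~L+1~\le~\frac{t+2}{k}. \label{eq:earlynew}
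\end{align}

\paradot{Late steps ($t>2m$)}
For $s\ge2m$ put $\ell_s:=\log_2\frac sm\ge1$. We have
$\frac1t\le\ln\frac{t}{t-1}$ and $L\ge\ln\frac{t-1}{m}>0$, so
$1+\frac1{tL}\le\ell_t/\ell_{t-1}$. Bernoulli's inequality gives
\begin{equation}\label{eq:lateold}
  \text{old:}\quad c_t~=~1+\frac{k}{tL}~\le~\frac{\ell_t^{\,k}}{\ell_{t-1}^{\,k}} .
\end{equation}
Since $m(t+1)/t\le m+1$ and $\ell_t\ge1$, we also have
\[
  L~\le~\ln\frac tm+\ln\frac{m+1}{k}
   ~\le~\ell_t\Big(1+\ln\frac{m+1}{k}\Big)~\le~\ell_t\,\frac{m+1}{k}.
\]
Multiplying this by the inequality in \eqref{eq:lateold} gives
\begin{equation}\label{eq:latenew}
  \text{new:}\quad c_t~=~L\Big(1+\frac{k}{tL}\Big)
  ~\le~\frac{m+1}{k}\cdot\frac{\ell_t^{\,k+1}}{\ell_{t-1}^{\,k}} .
\end{equation}

\paradot{Multiplying the bounds}
Let $q$ be the number of late new steps. Of the $2m$ early steps, $m-1-q$ are
then new and $m+1+q$ are old. The numerators $t+2$ of the early steps multiply to
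$(2m+2)!/2$. By \eqref{eq:count}, the denominators in \eqref{eq:earlyold}
multiply to $(m+1+q)!$, and the denominators $k$ in \eqref{eq:earlynew} and
\eqref{eq:latenew} together multiply to $(m-1)!$. Each late step also contributes
$\ell_t^{\,m_{t+1}}/\ell_{t-1}^{\,m_t}$, and these factors telescope to
$\ell_{2n}^{\,m}$ because $\ell_{2m}=1$. Hence
\[
  C~\le~\frac{(2m+2)!\,(m+1)^q}{2\,(m-1)!\,(m+1+q)!}\;\ell_{2n}^{\,m}
   ~\le~\frac{(2m+2)!}{2\,(m-1)!\,(m+1)!}\;\ell_{2n}^{\,m}
   ~=~(4m+2)\frac{\G(2m)}{\G(m)^2}\;\ell_{2n}^{\,m}.
\]
\qed

\paradot{Collecting terms}
Insert Lemma~\ref{lem:C} into Proposition~\ref{prop:exact}. By
\eqref{eq:stirling} and $\sum_jn_j=n$,
\begin{align*}
  \ln\frac{\G(n)}{n^n}+\sum_{j\in\A}\ln\frac{n_j^{n_j}}{\G(n_j)}
    ~&\le~\sum_{j\in\A}\tfrac12\ln n_j-\tfrac12\ln n-\sigma m+1,\\
  \ln\frac{\G(2m)}{\G(m)^3}
    ~&\le~-(m-1)\ln m+(1+\ln4)\,m+1-\tfrac12\ln2-3\sigma .
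\end{align*}
By \eqref{eq:log} at $y=(4m+2)/16$, we have
$\ln(4m+2)\le\frac m4+4\ln2-\frac78$. Adding the three estimates gives
\[
  R~\le~B+m\ln\log_2\tfrac{2n}{m}
    +\underbrace{\big(\tfrac54+\ln4-\sigma\big)}_{1.717\ldots}m
    +\underbrace{\tfrac98+\tfrac72\ln2-3\sigma}_{0.794\ldots},
\]
which proves \eqref{eq:new}. Finally, $\log_2\frac{2n}m\ge1$ and
$-\frac32\ln\ln2<0.55$, so
\[
  \ln\log_2\tfrac{2n}m~\le~\tfrac32\ln\log_2\tfrac{2n}m
  ~\le~\tfrac32\ln\ln\tfrac{2n}m+0.55 .
\]
Since $1.72+0.55<2.33$ and $0.8<0.86$, this proves \eqref{eq:old}. \qed

\section{List of Notation}\label{app:Notation}

\begin{tabular}{ll}
$n$, $n_j$, $n^t_j$ & sequence length; count of $j$ in $x_{1:n}$ and in $x_{1:t}$\\
$\A$, $\A_t$; $m$, $m_t$ & sets of symbols in $x_{1:n}$ and $x_{1:t}$; their sizes\\
$L_t$, $\beta^*_t$ & $\ln\frac{t+1}{m_t}$ and the escape mass $m_t/L_t$\\
$w^t_i$, $\CL_w(\A)$ & weight of an unseen symbol; code length for naming the symbols\\
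$c_t$, $C$ & cost of step $t$; product of the costs\\
$R$, $B$ & redundancy; common part of the bounds in Theorem~\ref{thm:main}\\
$\ell_t$, $\sigma$ & $\log_2(t/m)$ and $\ln\sqrt{2\pi}$
\end{tabular}

\end{document}
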